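\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\tJ}{\widetilde{\mathbf{J}}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
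\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Curl}{\mathbf{curl}_x}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A short proof of weak--strong uniqueness for compressible
magnetohydrodynamics with non--conservative boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weak--strong uniqueness principle of Feireisl,
Gwiazda, Kwon and \'Swierczewska-Gwiazda for a compressible, electrically and
heat conducting fluid with prescribed boundary temperature and magnetic field.
One algebraic identity handles viscosity, resistivity and heat conduction
together. One interpolation inequality controls the errors caused by high
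temperatures. The argument also covers bounded viscosities, and heat
conductivities of any polynomial order at least two.
\end{abstract}

\tableofcontents

\section{Introduction}

A conducting gas that is heated and magnetized through its boundary, as in
models of stellar convection, may stay far from equilibrium. Global solutions
for large data are known only in a weak sense. It is therefore important to know
that a weak solution agrees with the classical one while the latter exists.

Let $\Omega\subset R^3$ be a bounded domain. The density $\vr$, the temperature
$\vt$, the velocity $\vu$ and the magnetic field $\vB$, with the current
$\vJ=\Curl\vB$, obey the \emph{compressible MHD system}:

\begin{mdframed}
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p
 &=\Div\bS+\vJ\times\vB+\vr\vg,\\
\partial_t\vB+\Curl(\vB\times\vu+\zeta\vJ)&=0,\qquad \Div\vB=0,\\
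\partial_t(\vr s)+\Div(\vr s\vu)-\Div\Big(\frac{\kappa}{\vt}\Grad\vt\Big)
 &=\sigma:=\frac1\vt\Big(\bS:\Grad\vu+\zeta|\vJ|^2
 +\frac{\kappa}{\vt}|\Grad\vt|^2\Big).
\end{aligned}
\end{equation}
\end{mdframed}

\noindent The viscous stress is
\[
\bS=\mu\,\bT(\Grad\vu)+\eta\,\Div\vu\,\mathbb I,\qquad
\bT(\bX)=\bX+\bX^t-\tfrac23(\mathrm{tr}\,\bX)\,\mathbb I,
\]
and $\mu,\eta,\kappa,\zeta$ are functions of $\vt$. The pressure $p$, the
internal energy $e$ and the entropy $s$ are functions of $(\vr,\vt)$ satisfying
\emph{Gibbs' equation} $\vt\,\D s=\D e+p\,\D(1/\vr)$. For classical solutions,
the last line of \eqref{sys} is thus equivalent to the internal energy balance.
On $\partial\Omega$ we prescribe
\begin{equation}\label{bc}
\vu\cdot\vn=0,\qquad(\bS\vn)\times\vn=0,\qquad\vt=\vt_B,
\end{equation}
and one of the following two conditions:
\begin{gather}
(\vB-\vB_B)\times\vn=0,\label{bcD}\\
(\vB-\vB_B)\cdot\vn=0,\qquad(\vB\times\vu+\zeta\vJ)\times\vn=0.\label{bcN}
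\end{gather}

The relative energy method goes back to Dafermos \cite{Daf}. Feireisl and
Novotn\'y \cite{FN12} applied it to the insulated Navier--Stokes--Fourier
system. Chaudhuri and Feireisl \cite{CF} allowed a prescribed boundary
temperature by means of the ballistic energy. For the present problem,
weak--strong uniqueness is due to Feireisl, Gwiazda, Kwon and
\'Swierczewska-Gwiazda \cite[Theorem 4.1]{FGKS}. Their proof treats the three
diffusive mechanisms separately. It estimates the temperature gradient by a
decomposition into three regions, and it relies on \cite[Chapter 4]{FN22} for the
viscous estimate and for the absorption of the remainder. Mizerov\'a \cite{Miz}
extended the method to measure--valued solutions. The existence of weak
solutions, also addressed in \cite{FGKS}, is not considered here.

We use the same relative energy, but shorten the estimates. Let $\Theta$ be the
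temperature of the classical solution, let $\lambda=\vt/\Theta$, and suppose
$\kappa\approx1+\vt^\beta$. The proof rests on two observations.

\begin{itemize}
\item If the weak gradients are compared with $\lambda$ times the classical
ones, all diffusive terms combine into one square and one cross term. This
algebra is known: see Christoforou and Tzavaras \cite{CT} for
thermoviscoelasticity, and \cite{BFN}, \cite{Ch} for fluids. We keep the square
intact until the end of the proof.

\item The cross term and the radiative entropy flux are both controlled by the
single function $y=\lambda^{\beta/2}-1$. The dissipation bounds $y$ in $L^6$, and
the relative energy bounds it in $L^{4/\beta}$, where the exponent may be less
than one. Interpolation between these two bounds closes the estimate. It
replaces \cite[Lemma 4.4]{FGKS}, from which we retain the idea of applying
Sobolev's inequality to $\vt^{\beta/2}$.
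\end{itemize}

Apart from standard facts on Sobolev spaces, the only result we quote is the
Korn--Poincar\'e inequality. Our hypotheses on the transport coefficients are
weaker than those of \cite{FGKS}. There is one reservation concerning the
equation of state. We assume that its first derivatives are locally Lipschitz.
This is used in the proof in \cite{FGKS}, although only $C^1$ regularity is
listed there; see Remark \ref{Rlip}.

Section \ref{w} contains the hypotheses and the weak formulation. The relative
energy inequality is derived in Section \ref{r}. The theorem is stated and proved
in Section \ref{ws}, and Section \ref{C} records two extensions.

\section{Weak formulation}\label{w}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\approx b$ if
$a\lesssim b\lesssim a$. For every $q>0$ we set
$\|h\|_q=(\int_\Omega|h|^q\dx)^{1/q}$.

\subsection{Equation of state}

With $Z=\vr\vt^{-3/2}$ and $a>0$, let
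\begin{equation}\label{eos}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad
\vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad
\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 .
\end{equation}
As in \cite{FGKS}, we suppose that $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on
$[0,\infty)$, and
\begin{equation}\label{P}
0<-\frac23Z\mathcal S'(Z)=\frac{\frac53P(Z)-P'(Z)Z}{Z}\le c\quad(Z>0),\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0 .
\end{equation}
The products $\vr e$ and $\vr s$ extend continuously to $\vr=0$. We also suppose
that
\begin{equation}\label{lip}
P'\ \text{is locally Lipschitz in}\ (0,\infty).
\end{equation}

Clearly $P(Z)\lesssim Z+Z^{5/3}$. Moreover $P'(Z)\gtrsim Z^{2/3}$, by \eqref{P}
for large $Z$ and by positivity of $P'$ for bounded $Z$. Hence
\begin{equation}\label{th}
p+\vr e\lesssim1+\vr^{\frac53}+\vt^4,\qquad
\partial_\vr p\gtrsim\vr^{\frac23},\qquad
\vr\,\partial_\vt s\ge4a\vt^2 .
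\end{equation}
Differentiating \eqref{eos} gives Maxwell's relation
$\partial_\vt p=-\vr^2\partial_\vr s$.

\begin{Remark}\label{Rlip}
Condition \eqref{lip} says exactly that the first order Taylor remainders of $p$
and $s$ are quadratic, locally uniformly. It is absent from the list of
hypotheses in \cite{FGKS}, but it is needed there to absorb the last two terms of
the remainder $\mathcal R_2$ in \cite[Section 4.2]{FGKS}. For instance, at a
square root cusp of $P'$ those terms vanish only to order $3/2$, while the
relative energy vanishes to order $2$. We use \eqref{lip} once, for the same
purpose, in \eqref{Psi}. If $P'$ is merely continuous, neither proof applies, and
we make no claim.
\end{Remark}

\subsection{Transport coefficients}

The coefficients are continuously differentiable functions of $\vt$ satisfying
\begin{equation}\label{tr}
1\lesssim\mu\lesssim1+\vt,\qquad0\le\eta\lesssim1+\vt,\qquad
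\zeta\approx1+\vt,\qquad\kappa\approx1+\vt^\beta\ \text{ for some }\beta\ge2 .
\end{equation}
This includes the setting of \cite{FGKS}, where $\mu\approx1+\vt^\alpha$ and
$\eta\lesssim1+\vt^\alpha$ with $\frac12\le\alpha\le1$, and $\beta\ge3$.

\subsection{Boundary data}

The data $\vt_B$ and $\vB_B$ belong to $C^{1,2}([0,T]\times\overline\Omega)$,
with $\vt_B>0$ and $\Div\vB_B=0$. The force $\vg$ is bounded and measurable.

\subsection{Weak solutions}

\begin{mdframed}
\begin{Definition}[\textbf{Weak solution}]\label{Dw}
Let $\vr\ge0$ and $\vt>0$ a.e., and let
\begin{gather*}
\vr\in L^\infty(0,T;L^{5/3}),\qquad\vt\in L^\infty(0,T;L^4),\qquad
\vt-\vt_B\in L^2(0,T;W^{1,2}_0),\\
\vu\in L^2(0,T;W^{1,8/5}),\qquad\vB\in L^\infty(0,T;L^2),\qquad
\vJ\in L^2(0,T;L^2),\qquad\Div\vB=0 .
\end{gather*}
Suppose that $\vu\cdot\vn=0$, and that $\vB-\vB_B$ has zero tangential trace in
the case \eqref{bcD} and zero normal trace in the case \eqref{bcN}. We call
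$(\vr,\vt,\vu,\vB)$ a \emph{weak solution} if the relations below hold for a.a.
$\tau\in(0,T)$. In them, test functions belong to
$C^1([0,T]\times\overline\Omega)$, all terms are understood to be integrable, and
the values at $t=0$ are given by the initial data $(\vr_0,\vt_0,\vu_0,\vB_0)$.

\begin{itemize}
\item \textbf{Equation of continuity.} For every $\varphi$,
\begin{equation}\label{w1}
\Big[\intO{\vr\varphi}\Big]_0^\tau
=\int_0^\tau\!\!\intO{\vr(\partial_t+\vu\cdot\Grad)\varphi}\dt .
\end{equation}

\item \textbf{Momentum equation.} If $\bfphi\cdot\vn|_{\partial\Omega}=0$, then
\begin{equation}\label{w2}
\begin{split}
\Big[\intO{\vr\vu\cdot\bfphi}\Big]_0^\tau
=\int_0^\tau\!\!\int_\Omega\Big(&\vr\vu\cdot(\partial_t+\vu\cdot\Grad)\bfphi
+p\,\Div\bfphi\\
&-\bS:\Grad\bfphi+(\vJ\times\vB+\vr\vg)\cdot\bfphi\Big)\dx\dt .
\end{split}
\end{equation}

\item \textbf{Induction equation.} Let $\Div\bfphi=0$, with
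$\bfphi\times\vn|_{\partial\Omega}=0$ in the case \eqref{bcD} and
$\bfphi\cdot\vn|_{\partial\Omega}=0$ in the case \eqref{bcN}. Then
\begin{equation}\label{w3}
\Big[\intO{\vB\cdot\bfphi}\Big]_0^\tau
=\int_0^\tau\!\!\intO{\Big(\vB\cdot\partial_t\bfphi
-(\vB\times\vu+\zeta\vJ)\cdot\Curl\bfphi\Big)}\dt .
\end{equation}

\item \textbf{Ballistic energy inequality.} Let $\Theta>0$,
$\Theta|_{\partial\Omega}=\vt_B$, and put
\[
E_\Theta=\tfrac12\vr|\vu|^2+\vr e+\tfrac12|\vB|^2-\Theta\vr s-\vB_B\cdot\vB .
\]
Then
\begin{equation}\label{w4}
\begin{split}
\Big[\intO{E_\Theta}\Big]_0^\tau\le\int_0^\tau\!\!\int_\Omega\Big(
&\vr\vg\cdot\vu-\vr s(\partial_t+\vu\cdot\Grad)\Theta
+\frac\kappa\vt\Grad\vt\cdot\Grad\Theta-\Theta\sigma\\
&-\vB\cdot\partial_t\vB_B+(\vB\times\vu+\zeta\vJ)\cdot\Curl\vB_B\Big)\dx\dt .
\end{split}
\end{equation}
\end{itemize}
\end{Definition}
\end{mdframed}

\begin{Remark}
We have kept only the part of \cite[Definition 2.1]{FGKS} that the proof needs.
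In particular, the local entropy inequality and the renormalized equation of
continuity are dropped. Signs are those dictated by \eqref{sys}. The Lorentz
force, displayed in that definition through the Maxwell stress, is read as
$\vJ\times\vB$. This is the form consistent with \eqref{bc}, and the one used in
\cite{FGKS} both for the relative energy inequality and for the construction of
solutions.
\end{Remark}

\section{Relative energy}\label{r}

Fix a weak solution. Let $(r,\Theta,\vU,\vH)$ be of class
$C^1([0,T]\times\overline\Omega)$, with $r>0$, and such that $\vU$, $\vH-\vB_B$
and $\Theta$ are admissible in \eqref{w2}, \eqref{w3} and \eqref{w4},
respectively. A tilde marks a quantity evaluated at this state, for example
$\tilde p=p(r,\Theta)$ and $\tJ=\Curl\vH$. Constants may depend on this state,
but not on $(t,x)$. Put
\[
\vv=\vu-\vU,\qquad\vb=\vB-\vH,\qquad\lambda=\frac\vt\Theta,\qquad
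D_t=\partial_t+\vU\cdot\Grad .
\]
The potential $G=e-\vt s+p/\vr$ satisfies $\D G=\D p/\vr-s\,\D\vt$. The
\emph{relative energy} of \cite{FGKS} is
\begin{equation}\label{E}
E=\tfrac12\vr|\vv|^2+\tfrac12|\vb|^2+F,\qquad
F=\vr e-\Theta\vr s-\widetilde G\vr+\tilde p,\qquad\cE(t)=\intO{E}.
\end{equation}

\begin{Lemma}\label{Lco}
For all $\vr\ge0$ and $\vt>0$,
\[
F\gtrsim\frac{(\vr-r)^2}{(1+\vr)^{1/3}}+(\vt^2-\Theta^2)^2 .
\]
In particular, $\|\lambda-1\|_2\lesssim\cE^{1/2}$.
\end{Lemma}

\begin{proof}
By Gibbs' equation, $\partial_\vt F=(\vt-\Theta)\vr\,\partial_\vt s$. The
function $\vr\mapsto F(\vr,\Theta)$ vanishes at $r$ together with its derivative
$G(\vr,\Theta)-\widetilde G$, and its second derivative is $\partial_\vr p/\vr$.
Thus \eqref{th} gives
\[
F\gtrsim\int_r^\vr(\vr-z)z^{-\frac13}\,\D z+\int_\Theta^\vt(z-\Theta)z^2\,\D z
\ge\frac{(\vr-r)^2}{2\max\{\vr,r\}^{1/3}}+\frac{(\vt^2-\Theta^2)^2}{12}.
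\qedhere
\]
\end{proof}

\subsection{Relative energy inequality}

We collect the three gradients in one vector $\xi$, and the three diffusion laws
in one linear map $A=A(\vt)$:
\[
\xi=(\Grad\vu,\ \vJ,\ \Grad\vt),\qquad
A\xi=\Big(\bS,\ \zeta\vJ,\ \frac\kappa\vt\Grad\vt\Big),\qquad
\vt\sigma=A\xi\cdot\xi .
\]
The \emph{shifted gradient} is $\chi=\xi-\lambda\tilde\xi$. We write
$h_1\simeq h_2$ if $h_1$ and $h_2$ have the same integral over $\Omega$ for a.a.
$t$.

Expanding the squares in \eqref{E}, we find
\[
E=E_\Theta-\vr\vu\cdot\vU-\vB\cdot(\vH-\vB_B)
+\vr\big(\tfrac12|\vU|^2-\widetilde G\big)+\tilde p+\tfrac12|\vH|^2 .
\]
As in \cite{CF} and \cite{Miz}, we apply the weak formulation term by term. The
first four terms are governed by \eqref{w4}, \eqref{w2}, \eqref{w3} and
\eqref{w1}, and the last two are differentiable. The resulting integrand is the
sum of four expressions:
\begin{align*}
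&-\vr\vv\cdot(\partial_t\vU+\vu\cdot\Grad\vU-\vg),\\
&-\vb\cdot\partial_t\vH+(\vB\times\vu)\cdot\tJ-(\vB\times\vU)\cdot\vJ=:I_B,\\
&-\vr s(\partial_t+\vu\cdot\Grad)\Theta-\vr(\partial_t+\vu\cdot\Grad)\widetilde G
 +\partial_t\tilde p-p\,\Div\vU,\\
&A\xi\cdot\tilde\xi-\Theta\sigma=-\lambda^{-1}A\xi\cdot\chi .
\end{align*}
In the third one we substitute
\[
\D\widetilde G=\frac{\D\tilde p}{r}-\tilde s\,\D\Theta,\qquad
\partial_t+\vu\cdot\Grad=D_t+\vv\cdot\Grad,\qquad
\partial_t\tilde p\simeq D_t\tilde p+\tilde p\,\Div\vU .
\]
This yields the \emph{relative energy inequality}
\begin{equation}\label{rei}
\cE(\tau)-\cE(0)\le\int_0^\tau\!\!\intO{\Big(I_u+I_B+\Phi
-\vr(s-\tilde s)\vv\cdot\Grad\Theta-\lambda^{-1}A\xi\cdot\chi\Big)}\dt
\end{equation}
for a.a. $\tau$, where
\begin{align*}
I_u&=-\vr\vv\cdot\Big(D_t\vU+\frac1r\Grad\tilde p-\vg\Big)
 -\vr\vv\otimes\vv:\Grad\vU,\\
\Phi&=-\vr(s-\tilde s)D_t\Theta+\Big(1-\frac\vr r\Big)D_t\tilde p
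 +(\tilde p-p)\Div\vU .
\end{align*}
In particular, $\cE\in L^\infty(0,T)$.

\section{Weak--strong uniqueness principle}\label{ws}

\begin{mdframed}
\begin{Theorem}[\textbf{Weak--strong uniqueness}]\label{T}
Let $\Omega\subset R^3$ be a bounded Lipschitz domain, and let the hypotheses of
Section \ref{w} hold. Let $(r,\Theta,\vU,\vH)$ be a classical solution of
\eqref{sys}, \eqref{bc} with \eqref{bcD} or \eqref{bcN}, where
\[
r\in C^1([0,T]\times\overline\Omega),\qquad
\Theta,\vU,\vH\in C^{1,2}([0,T]\times\overline\Omega),\qquad
r,\Theta>0\ \text{in}\ [0,T]\times\overline\Omega .
\]
Then every weak solution with the same data satisfies
\[
(\vr,\vt,\vu,\vB)=(r,\Theta,\vU,\vH)\quad\text{a.e. in }(0,T)\times\Omega .
\]
\end{Theorem}
\end{mdframed}

We insert the classical solution in \eqref{rei}, so that $\cE(0)=0$. We shall
show that the integral over $\Omega$ on the right--hand side is at most $C\cE$.

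\subsection{Momentum and magnetic field}

The field $\vf=\Div\widetilde\bS+\tJ\times\vH$ is bounded, and the momentum
equation reads $r(D_t\vU-\vg)+\Grad\tilde p=\vf$. On the boundary,
$\widetilde\bS\vn$ is normal and $\vv$ is tangential. Integration by parts gives
\begin{equation}\label{Iu}
I_u\simeq-\vr\vv\otimes\vv:\Grad\vU+\Big(1-\frac\vr r\Big)\vf\cdot\vv
+\widetilde\bS:\Grad\vv-(\vH\times\vv)\cdot\tJ .
\end{equation}
Either $\vb$ or $\vH\times\vU+\tilde\zeta\tJ$ has zero tangential trace, by
\eqref{bcD} or \eqref{bcN} respectively. In both cases the induction equation
gives $-\vb\cdot\partial_t\vH\simeq(\vH\times\vU+\tilde\zeta\tJ)\cdot\Curl\vb$.
Since $\Curl\vb=\vJ-\tJ$,
\begin{equation}\label{IB}
\begin{split}
I_B-(\vH\times\vv)\cdot\tJ
&\simeq\tilde\zeta\tJ\cdot\Curl\vb+(\vb\times\vu)\cdot\tJ-(\vb\times\vU)\cdot\vJ\\
&=\tilde\zeta\tJ\cdot\Curl\vb+(\vb\times\vv)\cdot\tJ-(\vb\times\vU)\cdot\Curl\vb .
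\end{split}
\end{equation}

\subsection{Pressure and entropy}

For fixed $(t,x)$, regard $\Phi$ as a function of $(\vr,\vt)$. It vanishes at
$(r,\Theta)$. At that point, Maxwell's relation and $D_tr=-r\,\Div\vU$ give
\begin{align*}
\partial_\vr\Phi&=-r\,\partial_\vr s\,D_t\Theta
-\frac1r\big(\partial_\vr p\,D_tr+\partial_\vt p\,D_t\Theta\big)
-\partial_\vr p\,\Div\vU=0,\\
\partial_\vt\Phi&=-r\,\partial_\vt s\,D_t\Theta-\partial_\vt p\,\Div\vU
=-rD_t\tilde s .
\end{align*}
It follows that
\begin{equation}\label{Psi}
\Psi:=\Phi+(\vt-\Theta)\,rD_t\tilde s\qquad\text{satisfies}\qquad
|\Psi|\lesssim F\le E .
\end{equation}
Indeed, if $|\vr-r|\le r/2$ and $|\vt-\Theta|\le\Theta/2$, this is a consequence
of Taylor's formula, \eqref{lip} and Lemma \ref{Lco}. Otherwise Lemma \ref{Lco}
gives $1+\vr^{5/3}+\vt^4\lesssim F$. Then $p+\vr e\lesssim F$ by \eqref{th}, and
$|\vr s|\lesssim F$ by the definition of $F$. This bounds each term of $\Psi$.

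We now use the entropy equation for $rD_t\tilde s$. As $\vt-\Theta$ has zero
trace,
\begin{equation}\label{Phi}
\Phi\simeq\Psi+\frac{\tilde\kappa}{\Theta}\Grad\Theta\cdot\Grad(\vt-\Theta)
-(\lambda-1)\tilde A\tilde\xi\cdot\tilde\xi .
\end{equation}

\subsection{Diffusive terms}

The diffusive terms produced by \eqref{Iu}, \eqref{IB} and \eqref{Phi} add up to
\[
\tilde A\tilde\xi\cdot(\xi-\tilde\xi)-(\lambda-1)\tilde A\tilde\xi\cdot\tilde\xi
=\tilde A\tilde\xi\cdot\chi .
\]
Since $\xi=\chi+\lambda\tilde\xi$, they combine with the last term of \eqref{rei}
into a square and a cross term:
\begin{equation}\label{sq}
\tilde A\tilde\xi\cdot\chi-\lambda^{-1}A\xi\cdot\chi
=-\lambda^{-1}A\chi\cdot\chi-(A-\tilde A)\tilde\xi\cdot\chi .
\end{equation}
To write the square explicitly, set
\[
w=\log\lambda,\qquad y=\lambda^{\beta/2}-1,\qquad
\bX=\Grad\vv-(\lambda-1)\Grad\vU,\qquad\vY=\Curl\vb-(\lambda-1)\tJ .
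\]
Then $\chi=(\bX,\vY,\vt\Grad w)$, and
\begin{equation}\label{Dis}
\cD:=\intO{\lambda^{-1}A\chi\cdot\chi}
=\intO{\Big(\frac{\mu}{2\lambda}|\bT(\bX)|^2
+\frac\eta\lambda(\mathrm{tr}\,\bX)^2
+\frac\zeta\lambda|\vY|^2+\Theta\kappa|\Grad w|^2\Big)} .
\end{equation}

For a.a. $t$ we have $w,y\in W^{1,2}_0(\Omega)$ and $\cD<\infty$. To see this,
truncate $\vt$ to a function $\vt_k$ with values in $[1/k,k]$. For large $k$, the
functions $\log\vt_k-\log\Theta$ and $\vt_k^{\beta/2}-\Theta^{\beta/2}$ have zero
trace. Their gradients are bounded in $L^2$ uniformly in $k$, because
$\sigma(t)\in L^1$. Letting $k\to\infty$ gives $w,y\in W^{1,2}_0$. Hence
$\vt^\beta\in L^1$, and $\cD\lesssim\int_\Omega(\sigma+1+\vt^\beta)\dx<\infty$.

Inequality \eqref{rei} has become
\begin{equation}\label{main}
\cE(\tau)\le\int_0^\tau\Big(\intO{R}-\cD\Big)\dt,
\end{equation}
with
\begin{equation}\label{R}
\begin{split}
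R={}&\Psi-\vr\vv\otimes\vv:\Grad\vU
+\Big[\Big(1-\frac\vr r\Big)\vf-\vr(s-\tilde s)\Grad\Theta\Big]\cdot\vv\\
&+(\vb\times\vv)\cdot\tJ-(\vb\times\vU)\cdot\Curl\vb
-(A-\tilde A)\tilde\xi\cdot\chi .
\end{split}
\end{equation}

\subsection{Dissipation and interpolation}

We work at a fixed time and put $\cM=(\cE+\cD)^{1/2}$. Constants may now depend
also on the bounds for $\|\vr\|_{5/3}$ and $\|\vt\|_4$, which are uniform in
time, and on the mass $\int_\Omega\vr\dx=\int_\Omega\vr_0\dx>0$.

We need the following case of the generalized Korn--Poincar\'e inequality
\cite[Theorem 11.23]{FN17}. If $\Omega\subset R^3$ is a bounded Lipschitz domain,
$\vr\ge0$, $\|\vr\|_1\ge\delta>0$ and $\|\vr\|_{5/3}\le1/\delta$, then
\begin{equation}\label{korn}
\|\vv\|_{W^{1,8/5}}\le C(\Omega,\delta)
\Big(\|\bT(\Grad\vv)\|_{8/5}+\intO{\vr|\vv|}\Big)
\quad\text{for all }\vv\in W^{1,8/5}(\Omega;R^3).
\end{equation}

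\begin{Lemma}\label{Lest}
Let $\nu=\frac{2}{5(3\beta-2)}\in(0,1)$. For a.a. $t$,
\begin{gather}
\|\vv\|_{10/3}+\|\bX\|_{8/5}+\|\vY\|_2+\|\Curl\vb\|_2
+\|\sqrt\kappa\,\Grad w\|_2+\|w\|_6+\|y\|_6\lesssim\cM,\label{M}\\
\|y\|_5\lesssim\cE^{\nu/2}\cM^{1-\nu}.\label{key}
\end{gather}
\end{Lemma}

\begin{proof}
The bounds for $\sqrt\kappa\,\Grad w$ and $\vY$ are read off \eqref{Dis}, since
$\zeta\gtrsim\lambda$. The bound for $\Curl\vb$ follows from
$\|\lambda-1\|_2\lesssim\cE^{1/2}$. Next,
\[
|\Grad w|+|\Grad y|=\Big(1+\frac\beta2\lambda^{\beta/2}\Big)|\Grad w|
\lesssim\sqrt\kappa\,|\Grad w|,
\]
so Sobolev's inequality bounds $w$ and $y$ in $L^6$. Since $\mu\gtrsim1$,
H\"older's inequality gives
\[
\|\bT(\Grad\vv)\|_{8/5}\lesssim
\|\lambda\|_4^{1/2}\|\lambda^{-1/2}\bT(\bX)\|_2+\|\lambda-1\|_2\lesssim\cM,
\qquad\intO{\vr|\vv|}\lesssim\cE^{1/2}.
\]
By \eqref{korn}, $\|\vv\|_{W^{1,8/5}}\lesssim\cM$. This bounds $\bX$ in
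$L^{8/5}$, and $\vv$ in $L^{24/7}\subset L^{10/3}$. We have proved \eqref{M}.

The mean value theorem gives $|y|\lesssim|\lambda-1|(1+\lambda)^{\beta/2-1}$.
Hence, by H\"older's inequality,
\[
\intO{|y|^{4/\beta}}\lesssim
\Big(\intO{|\lambda-1|^2}\Big)^{\frac2\beta}
\Big(\intO{(1+\lambda)^2}\Big)^{1-\frac2\beta}\lesssim\cE^{2/\beta},
\]
that is, $\|y\|_{4/\beta}\lesssim\cE^{1/2}$. Since
$\frac15=\frac{\nu\beta}4+\frac{1-\nu}6$, H\"older's inequality also gives
\[
\|y\|_5\le\|y\|_{4/\beta}^{\nu}\|y\|_6^{1-\nu},
\]
whether or not $4/\beta\ge1$. This proves \eqref{key}.
\end{proof}

\subsection{Completing the proof}

Two terms of \eqref{R} still need a pointwise bound. Note that
$|\lambda-1|\le|y|$, because $\beta\ge2$.

The first is the cross term. Its thermal part is
$(\kappa-\lambda\tilde\kappa)\Grad\Theta\cdot\Grad w$, and we have
\[
|\mu-\tilde\mu|+|\eta-\tilde\eta|+|\zeta-\tilde\zeta|
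+\frac{|\kappa-\lambda\tilde\kappa|}{\sqrt\kappa}\lesssim|y| .
\]
For $\frac12\le\lambda\le2$ this is the mean value theorem. For other $\lambda$,
the left--hand side is $\lesssim1+\lambda^{\beta/2}\lesssim|y|$ by \eqref{tr}.
Thus
\begin{equation}\label{cross}
|(A-\tilde A)\tilde\xi\cdot\chi|\lesssim
|y|\big(|\bX|+|\vY|+\sqrt\kappa\,|\Grad w|\big).
\end{equation}

The second is the square bracket in \eqref{R}. By \eqref{P}, $\mathcal S$ is a
Lipschitz function of $\log Z$. The radiative part of $\vr(s-\tilde s)$ equals
$\frac{4a}3\Theta^3(\lambda^3-\vr/r)$. Therefore
\begin{equation}\label{ent}
\begin{split}
|\vr-r|+|\vr(s-\tilde s)|
&\lesssim|\vr-r|+\vr\Big|\log\frac\vr r\Big|+\vr|w|+|\lambda^3-1|\\
&\lesssim(1+\sqrt\vr)\sqrt E+\vr|w|+(1+\lambda)^2|y|,
\end{split}
\end{equation}
where we used $\vr|\log(\vr/r)|\lesssim(1+\vr)^{1/3}|\vr-r|$ and Lemma \ref{Lco}.

Combining \eqref{Psi}, \eqref{cross} and \eqref{ent} with
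$\sqrt\vr\,|\vv|+|\vb|\lesssim\sqrt E$, we obtain
\[
|R|\lesssim\sqrt E\,\Big(\sqrt E+|\vv|+|\Curl\vb|+\sqrt\vr\,|w|\Big)
+|y|\Big(|\bX|+|\vY|+\sqrt\kappa\,|\Grad w|+(1+\lambda)^2|\vv|\Big).
\]
By \eqref{M}, the first parenthesis is $\lesssim\cM$ in $L^2$ and the second is
$\lesssim\cM$ in $L^{5/4}$, since
\[
\|\sqrt\vr\,w\|_2\le\|\vr\|_{3/2}^{1/2}\|w\|_6,\qquad
\|(1+\lambda)^2\vv\|_{5/4}\le\|1+\lambda\|_4^2\|\vv\|_{10/3}.
\]
Consequently, by \eqref{key},
\[
\intO{|R|}\lesssim\big(\cE^{1/2}+\|y\|_5\big)\cM
\lesssim\cE^{\nu/2}(\cE+\cD)^{1-\nu/2}.
\]
Young's inequality yields $\int_\Omega|R|\dx\le\cD+C\cE$, and \eqref{main}
reduces to
\[
\cE(\tau)\le C\int_0^\tau\cE\dt\quad\text{for a.a. }\tau\in(0,T).
\]
By Gronwall's lemma, $\cE=0$ a.e. Now \eqref{E} and Lemma \ref{Lco} give $\vr=r$,
$\vt=\Theta$ and $\vB=\vH$. Since $r>0$, also $\vu=\vU$. Theorem \ref{T} is
proved. \qed

\section{Concluding remarks}\label{C}

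\begin{itemize}
\item The initial data entered only through $\cE(0)=0$ and the positivity of the
mass. For a weak solution with different initial data of positive mass, the same
proof gives $\cE(\tau)\le e^{C\tau}\cE(0)$ for a.a. $\tau$. The constant depends
on the weak solution only through its mass and the bounds for $\|\vr\|_{5/3}$ and
$\|\vt\|_4$.

\item The slip condition served only to make $\vU$ a test function and to remove
the boundary terms containing $\tilde p\,\vU\cdot\vn$ and
$\widetilde\bS\vn\cdot\vv$. The proof is therefore the same for the no--slip
condition $\vu|_{\partial\Omega}=0$, with test functions in \eqref{w2} that
vanish on $\partial\Omega$.
\end{itemize}

\end{document}
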